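\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\cK{\mathcal{K}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\De{\Delta}
\def\si{\sigma}
\def\ra{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
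\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Rational Fano varieties of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Pukhlikov's Conjecture and rationality}

We work over $\CC$. Our starting point is a prediction made by Pukhlikov:

\begin{conj}\cite[Conjecture~5.1]{P}\label{conj}
A smooth Fano variety $X$ with $\Pic(X)=\ZZ K_X$ is birationally rigid if
$\dim X\geq4$, and birationally superrigid if $\dim X\geq5$.
\end{conj}

Castravet \cite{C} disproved Conjecture \ref{conj} in the dimensions $3g-4$,
$g\geq3$. She showed that a general theta divisor in a moduli space of rank $2$
bundles on a curve is birational to a hypersurface of small degree, and so
carries a pencil of uniruled divisors.

The strongest examples we know of are the general linear sections of dimension
$n$ of $\Gr(2,n+3)$, studied by Bolognesi, Ciliberto and Verra
\cite{BCV1}, \cite{BCV2} after Fano and Roth. They have index one and are
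birational to Pfaffian hypersurfaces of small degree, so the argument of
\cite{C} shows that they are not rigid. For $n$ even they are rational
\cite{BCV2}. The parity matters: for $n=3$ the linear section is birational to
a smooth cubic threefold, hence irrational.

We construct rational examples in all odd dimensions but two.

\begin{thm}\label{main}
For every $n\geq3$ with $n\neq17,35$ there is a smooth rational Fano variety
$X$ of dimension $n$ with $\Pic(X)=\ZZ K_X$.
\end{thm}

The case $n=3$ is classical \cite{IP}, and the case of even $n$ is the result of
\cite{BCV2} just quoted. We have not been able to settle $n=17$ and $n=35$.
Classical constructions cover the higher indices, and one obtains:

\begin{cor}
Let $n\geq3$ and $1\leq\iota\leq n+1$, with $(n,\iota)\neq(17,1),(35,1)$. There
is a smooth rational Fano variety of dimension $n$, Picard number one and index
$\iota$.
\end{cor}

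\begin{proof}
We may assume $\iota\geq2$. If $2\iota\leq n+4$, put $h=n+4-\iota$ and take a
general linear section of $\Gr(2,h)$ of codimension $h-\iota\leq h-2$. It is
rational by a theorem of Severi (see \cite{BCV2}). Otherwise put $k=n+1-\iota$,
and intersect $k$ general quadrics in $\PP^{n+k}$ containing a fixed
$\PP^{k-1}$. The intersection is smooth because $2k\leq n$, and projection from
$\PP^{k-1}$ maps it birationally to $\PP^n$. In both cases Lefschetz's theorem
and adjunction give the Picard group and the index.
\end{proof}

\section{Counterexamples using moduli spaces of matrices}

Fix $a\geq2$ and a vector space $V$ of dimension $m\geq3$. Let $\Mat$ be the
space of scalar $a\times(a+1)$ matrices. We regard $M\in\Mat\otimes V$ as a
matrix of linear forms on $V^*$, with value $M(t)$ at $t\in V^*$. The group
$G=(\GL_a\times\GL_{a+1})/\CC^*$ acts by row and column operations. A \emph{row}
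or \emph{column} of $M$ will mean any nontrivial constant combination $rM$ or
$Mw$. Submatrices and zero blocks are likewise understood up to row and column
operations. A column is \emph{thin} if it equals $ve$ with $v\in V$ and $e$ a
constant vector.

The matrix $M$ is \emph{stable} if it has no zero block of size $j\times k$ with
$j,k\geq1$ and $j+k=a+1$. The group $G$ acts freely on the stable matrices. The
quotient is the Kronecker moduli space $\cK$, a smooth projective variety of
dimension $a(a+1)(m-2)$ \cite{Ki}. Its Picard group is generated by the ample
bundle $L$ attached to the generating character of $G$, and $-K_{\cK}=mL$
\cite[Cor.~5.2]{FRS}. This character has weight $a(a+1)$ on the homotheties of
$\Mat\otimes V$. Hence a representation of $G$ of dimension $e$, on which the
homotheties have weight $d$, gives a bundle on $\cK$ with determinant
$\frac{de}{a(a+1)}L$.

Let $\De=(\De_1,\dots,\De_{a+1})$ be the column of signed maximal minors of $M$,
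so that $M\De=0$. For a constant row vector $r$ put
$$\si_r=\sum_j(rM)_j\otimes\De_j\ \in\ V\otimes\Sym^aV,$$
and write $\si_1,\dots,\si_a$ when $r$ is a basis vector. We use three kinds of
equations.
\begin{itemize}
\item For $q\in(\Sym^aV)^*$, the $q(\De_j)$ form a section of a bundle $E$ of
rank $a+1$, with $\det E=L$.
\item For $f\in(V\otimes\Sym^aV)^*$, the $f(\si_i)$ form a section of a bundle
$F$ of rank $a$, with $\det F=L$.
\item Let $a=3$ and let $\beta$ be a nondegenerate symmetric bilinear form on
$V$. The values of $\beta$ on the $2\times2$ minors form a section of a bundle
of rank $18$ and determinant $3L$. Call its zero locus $\cK_\beta$.
\end{itemize}

\begin{defn}\label{types}
Choose $Y$, $a$, $m$, $x$, $y$ as in one line of the table.
$$
\begin{array}{c|c|l|l}
\text{Type}&Y&\text{Conditions}&n\\ \hline
\text{A}&\cK&a=2,\ m\geq6,\ x=m-1,\ y=0&3m-9\\ \hline
&\cK&a=2,\ m\geq5,\ x=m-2,\ y=1&3m-8\\
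\text{B}&\cK&a=3,\ m\geq3,\ x=m-2,\ y=1&8m-19\\
&\cK&a=4,\ m=3,\ x=1,\ y=1&11\\ \hline
\text{C}&\cK_\beta&a=3,\ x\geq1,\ y\geq1\text{ odd},\ m=x+y+4&8x+9y+6
\end{array}
$$
Let $\Sigma$ be the vector space of tuples $s=(q_1,\dots,q_x,f_1,\dots,f_y)$.
Let $X\subset Y$ be the zero locus of a general $s\in\Sigma$, viewed as a
section of $\cE=E^{\oplus x}\oplus F^{\oplus y}$. Its expected dimension is $n$.
\end{defn}

\begin{prop}\label{fano}
The variety $X$ is a smooth connected Fano variety of dimension $n$, with
$\Pic(X)=\ZZ K_X$. It meets any dense open subset of $Y$ fixed before $s$ is
chosen.
\end{prop}

\begin{prop}\label{rational}
The variety $X$ is rational.
\end{prop}

These are proved in Sections \ref{sec:pic} and \ref{sec:maps}.

\begin{proof}[Proof of Theorem \ref{main}]
For $n=3$ take a prime Fano threefold of genus $12$ \cite{IP}. For even $n$ use
\cite{BCV2}, or Remark \ref{even} below. Type A gives every multiple of $3$ from
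$9$ on. Type B with $a=2$ gives every $n\equiv1\pmod3$ from $7$ on.

There remain the $n\equiv5\pmod6$, which we sort modulo $24$. Type B with $a=3$
gives all $n\equiv5$. Type C with $y=1$ gives all $n\equiv23$. With $y=3$ it
gives all $n\equiv17$ from $41$ on, and with $y=5$ all $n\equiv11$ from $59$ on.
Finally, type B with $a=4$ gives $n=11$.
\end{proof}

\begin{rmk}
For $m=4$, the equations of type A are Mukai's description of the threefold of
genus $12$ by twisted cubics apolar to a net of quadrics (see \cite{Sc}). That
description is the model for Definition \ref{types}.
\end{rmk}

We often use the Hilbert--Burch theorem \cite[Thm.~20.15]{E}: if the maximal
minors of a $k\times(k+1)$ matrix of linear forms have no common factor, then
the rows generate their syzygies. In particular, these minors are linearly
independent. We also need:

\begin{lemma}\label{minors}
Let $M\in\Mat\otimes V$, and let $d$ be the dimension of the span of the $\De_j$.
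\begin{enumerate}
\item If $\si_r=0$ and the entries of $rM$ span a space of dimension $k$, then
$d\leq a+1-k$.
\item Suppose that the columns of $M$ are independent over $\CC$. Then $d\neq1$.
If $d=2$, there is a two-dimensional space of thin columns $ve$, all with the
same $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Arrange that $rM=(v_1,\dots,v_k,0,\dots,0)$. Then $\si_r=0$ means
$\De_1=\dots=\De_k=0$.

(2) Arrange that $\De_j=0$ for $j>d$, and use $M\De=0$. If $d=1$, the first
column is zero. If $d=2$, the first two columns form a matrix of generic rank
one. It is the product of a column and a row, one of which is constant. The row
is not constant, since the columns are independent.
\end{proof}

\section{Smoothness and the Picard group}\label{sec:pic}

The bundle $\cE$ is not ample, and for $a\geq3$ it is not generated by $\Sigma$.
We first locate the failure of generation. Throughout, $(a,m)$ is as in
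Definition \ref{types}, and $S$ denotes a skew-symmetric $3\times3$ matrix whose
entries $v_1,v_2,v_3$ are independent. Their span is $V_3$. With suitable
numbering and signs, the adjugate of $S$ is $(v_iv_j)$.

\begin{lemma}\label{dependent}
Let $M$ be stable.
\begin{enumerate}
\item The $\De_j$ span a space of dimension at least $3$.
\item Let $N$ be an $a\times a$ submatrix with $\det N=0$. Then either $a=3$ and
$N=S$, or $a=4$ and $N$ is block triangular with diagonal blocks $S$ and
$l\in V\setminus\{0\}$.
\item If $\si_r=0$ with $r\neq0$, then $a=4$ and
$M=\left(\begin{smallmatrix}u_1&u_2&0\\ *&*&S\end{smallmatrix}\right)$,
where $rM$ is the first row and $u_1,u_2$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard argument on spaces of matrices of low rank (compare
\cite{EH}). Suppose that a matrix of linear forms has generic rank
$\rho\leq3$, and nonzero left and right kernels over the function field. Its
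$\rho$-th exterior power has rank one, and factors as a polynomial times the
product of the primitive Pl\"ucker vectors of the two kernels. So one of these
vectors has degree at most $1$.

Say it is the right one. Contracting it with constant covectors gives a nonzero
kernel vector of degree at most $1$. Hence there is a kernel vector
$(v_1,\dots,v_k,0,\dots,0)$ with $k\geq1$ and $v_i\in V$ independent. In the
first $k$ columns, every row is a combination of the $\binom k2$ Koszul
syzygies. If $k\leq3$, these $k$ columns are therefore supported on fewer than
$k$ rows, or else $k=3$ and they consist of $S$ and zeros. The transposed
statement holds on the left.

For a square matrix of size $b\leq a$ we have $k\leq\min(a,m)\leq3$. So if it is
singular and has no zero block whose two sizes add up to $b+1$, it is block
triangular with a diagonal block $S$. This proves (2).

For (1), by Lemma \ref{minors}(2) and stability it suffices to exclude $\De=0$.
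Suppose $\De=0$. If the left Pl\"ucker vector has degree at most $1$, then some
$k\leq3$ rows are supported on at most $k$ columns, against stability.
Otherwise the right kernels, of dimension at least $2$, sweep out a linear
subspace of a Grassmannian. So they either share a nonzero vector, or are
hyperplanes in a fixed space. In both cases some two columns of $M$ have generic
rank at most one. As in Lemma \ref{minors}(2), this contradicts stability.

In (3), the entries of $rM$ span at least two dimensions by stability. By (1)
and Lemma \ref{minors}(1), they span exactly two and $a=4$. So $M$ has the
stated shape, with some $3\times3$ block in place of $S$. This block is singular
because $\si_r=0$. By stability it has no zero block with sizes adding up to
$4$, so it is $S$.
\end{proof}

\begin{lemma}\label{plane}
Let $a\geq3$. In the space $\Mat^3$ of matrices of linear forms on $\PP^2$,
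those which drop rank at infinitely many points have codimension at least $4$.
\end{lemma}

\begin{proof}
Dropping rank at all three coordinate points has codimension $6$. So we may
assume that $M(t_0)=(I|0)$ at the first one, and count conditions on the values
$M_1,M_2$ at the other two. Let $\cH\subset\PP(\Mat)$ be the cone with vertex
$(I|0)$ over the matrices of rank less than $a$. It is an irreducible
hypersurface of degree $\binom{a+1}2$, since a general $M$ drops rank at that
many points, on distinct lines through a general $t_0$.

If $M$ drops rank on a curve, every line through $t_0$ meets the curve. Hence
the line spanned by $M_1,M_2$ lies in $\cH$. If the Lemma fails, $\cH$ therefore
contains a family of lines of dimension at least $2\dim\cH-3$. By a theorem of
B.~Segre \cite{Se} (see also \cite{Ro}), such a hypersurface is a hyperplane, a
quadric, or the union of a one-parameter family of linear spaces of codimension
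$2$ in the ambient space.

Only the last case is possible here, and the family of all such linear spaces
has dimension one, since $\cH$ is not a hyperplane. The group $\mathrm{SL}_a$
preserves $\cH$, acting by $(C|b)\mapsto(gCg^{-1}|gb)$. It acts trivially on any
curve, so it preserves these linear spaces. But
$\Mat=\mathfrak{sl}_a\oplus\CC\oplus\CC^a$ has no invariant subspace of
codimension $2$.
\end{proof}

Call $M\in Y$ \emph{good} if it has rank $a$ at every point of some line in
$\PP(V^*)$. In type C we require the line to be isotropic for the form dual to
$\beta$.

\begin{lemma}\label{ambient}
The variety $Y$ is smooth and irreducible of the expected dimension, and $L$
generates $\Pic(Y)$. The points which are not good have codimension at least $4$.

In type C, the locus $\cY\subset\Mat\otimes V$ defined by the $18$ equations is
irreducible, and its general member restricts to a general matrix on a fixed
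isotropic plane $\Pi\subset\PP(V^*)$.
\end{lemma}

\begin{proof}
Let $Y=\cK$. For $a\geq3$, restrict to a plane and apply Lemma \ref{plane}. For
$a=2$, normalize $M(t_0)=(I|0)$ as in that proof. If $M$ is not good, its values
at the other $m-1\geq4$ coordinate points lie on $\cH$.

Now let $Y=\cK_\beta$; note that $m\geq6$. The equations of $\cY$ are the
quadratic forms $P\otimes\beta$, where $P$ is a combination of the $2\times2$
minors on $\Mat$. The differential of $P\otimes\beta$ vanishes at $M$ exactly
when $M\in\ker P\otimes V$.

Suppose that this happens with $M$ stable and $P\neq0$. By Lemma
\ref{dependent}(1) we may assume $(I|0)\in\ker P$. The derivative of the
adjugate at $I$ is $C\mapsto(\tr C)I-C$, which is invertible. So $P$ involves no
minor from the first three columns:
$$P(C|b)=\sum_{j=1}^3\det(\pi_j,C_j,b),\qquad \pi_j\in\CC^3,$$
where $C_j$ are the columns of $C$. If two of the $\pi_j$ are independent, then
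$b=0$ on $\ker P$. Otherwise $P$ is a single minor, and $M$ has a $2\times2$
zero block. Both contradict stability. Thus $Y$ is smooth of codimension $18$.

Next we show that the forms $P$ of rank $\rho>0$ depend on at most $3\rho-5$
parameters. In terms of the rows,
$P=\alpha_1(r_2,r_3)+\alpha_2(r_3,r_1)+\alpha_3(r_1,r_2)$, with $\alpha_i$ skew
forms on $\CC^4$. If their span contains a nondegenerate form, then $\rho\geq8$,
and there are at most $18$ parameters. Otherwise the span lies in one of the
planes of the Pl\"ucker quadric. If the span has dimension one, then $\rho=4$
and there are $7$ parameters. If not, there are at most $3+9$ parameters, and we
may take $\alpha_1=e_1\wedge e_2$, $\alpha_2=e_1\wedge e_3$. The pairing of the
isotropic variable $r_3$ with $(r_1,r_2)$ then has rank $3$, so $\rho\geq6$.

Write $V=V^+\oplus V^0\oplus V^-$, with $V^\pm$ dual isotropic spaces of
dimension $3$ and $V^0$ orthogonal to both, so that $M^+=M|_\Pi$. The equations
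become
$$2(P\otimes\beta)(M^+,M^-)+(P\otimes\beta)(M^0,M^0)=0.$$
They are affine-linear in $M^-$, of corank
$k=\dim\{P: M^+\in\ker P\otimes V^+\}$. By the last paragraph, the pairs
$(P,M^+)$ with $P\neq0$ and $M^+\in\ker P\otimes V^+$ have dimension at most
$36-5$. So the $M^+$ with a given $k\geq1$ have codimension at least $5+k$, and
the part of $\cY$ above them has dimension at most $12m-23$.

Every component of $\cY$ has dimension at least $12m-18$. Hence, away from
codimension $5$, $\cY$ is a bundle of affine spaces over an open subset of
$\Mat^3$. So it is irreducible, and its stable locus has trivial Picard group.
Every line bundle on $Y$ therefore comes from a character of $G$. The assertion
on good points follows from Lemma \ref{plane}.
\end{proof}

Let $\cX\subset Y\times\Sigma$ be the universal zero locus. By Lemma
\ref{minors}(1), $\Sigma$ generates $\cE$ on the open set $Y^\circ$ where the
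$\De_j$ are independent. So $\cX$ is a vector bundle over $Y^\circ$. Good points
lie in $Y^\circ$, by Hilbert--Burch. Let $\cN\subset\cX$ be the closed set of
pairs $(M,s)$ such that $M$ is not good or $ds:T_MY\ra\cE_M$ is not surjective.

\begin{lemma}\label{codim4}
We have $\dim\cN\leq n+\dim\Sigma-4$.
\end{lemma}

\begin{proof}
\emph{Points outside $Y^\circ$.} There are none if $a=2$. If $a=3$, they have
the form $(S|c)$, and depend on at most $3(m-3)+(3m-4)$ parameters. Their
codimension in $Y$ is at least $6m-11$ in type B and $6m-29$ in type C. In both
types this is at least $x+4$, while by Lemma \ref{dependent} the map
$\Sigma\ra\cE_M$ has corank $x$.

If $a=4$, they have the form $(N|c)$ with $N$ as in Lemma \ref{dependent}(2).
There are $2$ parameters for $l$ and $7$ for $c$. The off-diagonal block is
defined up to scale in the three-dimensional space $V^3/(S\CC^3+l\CC^3)$, which
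gives $2$ more. So the codimension is at least $20-11=9$. The corank is at most
$2$ on $E$. It is at most $3$ on $F$, since the vanishing of all $\si_r$ would
give $M$ a zero column.

This gives the bound over $Y\setminus Y^\circ$. Lemma \ref{ambient} gives it
over the other points which are not good.

\emph{Good points.} The fiber $\cN_M$ is a closed cone in the vector space
$\cX_M$, so its dimension is upper semicontinuous in $M$. Choose a line on which
$M$ has rank $a$, and split $V=V_2\oplus V'\oplus V''$, where $V'\oplus V''$ is
the annihilator of the line. In types A and B take $V''=0$. In type C take
$V_2,V''$ dual isotropic planes, with $V'$ orthogonal to both.

The one-parameter group with weights $0,1,2$ on these summands acts on $Y$ and
$\cX$. It degenerates $M$ to its $V_2$-component $M_0$. By Kronecker's
classification of pencils, we may assume that the $i$-th row of $M_0$ has a
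fixed basis $u,v$ of $V_2$ in positions $i,i+1$, and zeros elsewhere. It is
enough to bound $\cN_{M_0}$.

The space $\Mat\otimes V'$ is tangent to the equations of $Y$ at $M_0$. In the
direction $\mu\otimes z$ the minors change by $z\theta(\mu)$, where
$\theta:\Mat\ra(\Sym^{a-1}V_2)^{a+1}$ is linear. Differentiating $M\De=0$ gives
$\mu\De+M_0\theta(\mu)=0$. So $\theta$ is injective, hence bijective. This
identifies $\Mat\otimes V'$ with $\Theta^{a+1}$, where
$\Theta=V'\otimes\Sym^{a-1}V_2$. For $\tau\in\Theta^{a+1}$ the same identity
gives
$$dq(\tau)_j=\bar q(\tau_j),\qquad df(\tau)_i=f'(\tau_i)+f''(\tau_{i+1}).$$
Here $\bar q(z\otimes g)=q(zg)$ and
$f'(z\otimes g)=f(u\otimes zg-z\otimes ug)$, and $f''$ is defined like $f'$ with
$v$ for $u$. As $s$ varies in $\cX_{M_0}$, the $x+2y$ functionals
$\bar q_i,f_k',f_k''$ on $\Theta$ are arbitrary.

If $ds$ is not surjective, there are constants $p_{ij},r_{kj}$, not all zero,
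with $r_{k0}=r_{k,a+1}=0$ and
$$\sum_ip_{ij}\bar q_i+\sum_k(r_{kj}f_k'+r_{k,j-1}f_k'')=0
\qquad(1\leq j\leq a+1).$$
If all $r_{kj}$ vanish, the $\bar q_i$ are dependent. Otherwise, take the least
$j$ for which some $r_{kj}\neq0$; the relations for $j$ and $j+1$ are
independent. With $\nu=\dim\Theta$, these two events have codimension
$$\nu-x+1\qquad\text{and}\qquad 2(\nu-x-2y+2).$$
Now $\nu=a(m-2)$ in types A and B, and $\nu=3(x+y)$ in type C. So both numbers
are at least $4$, except when $a=m=3$, where they are $3$ and $4$.

\emph{The case $a=m=3$.} It remains to show that $\cN_M$ has codimension at
least $4$ for general $M$. Such an $M$ drops rank at six general points
$t_i\in\PP^2$, which can be moved independently by deforming $M$. The image of
$d\De$ at $t_i$ is $W_i=\ker M(t_i)$. The $\PP(W_i)$ are six disjoint lines on
the cubic surface $\De(\PP^2)$.

Consider the sections
$$q=\sum_i\gamma_i\,\mathrm{ev}_{t_i},\qquad
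f=\sum_i\xi_i\otimes\mathrm{ev}_{t_i}\qquad(\gamma_i\in\CC,\ \xi_i\in V^*),$$
which vanish at $M$. Since $\cN_M$ is a closed cone, it suffices to bound the
codimension of its preimage in the space of the $(\gamma_i,\xi_i)$. When the
points move, $\dot\De(t_i)=-d\De_{t_i}(\dot t_i)$. So a covector
$(p,r)\in E_M^*\oplus F_M^*$ annihilating $ds$ satisfies
$$(\gamma_ip+rM(\xi_i))|_{W_i}=0\qquad(1\leq i\leq6).$$

If $r=0$ and $p\neq0$, five of the $\gamma_i$ vanish, because a plane contains
at most one of the six lines. If $r\neq0$, put $Z=\{w:pw=0,\ rMw=0\}$. The
number of conditions is $12-\sum_i\dim(W_i\cap Z)$. If $\dim Z\leq1$, this is at
least $11$, and $[p:r]$ varies in $\PP^6$. Otherwise $\dim Z=2$ and $r$ is the
left kernel of some $M(t_i)$. Then there are at least $6$ conditions, and
$[p:r]$ varies in dimension $2$. In all cases the codimension is at least $4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fano}]
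Every component of $\cX$ has dimension at least $n+\dim\Sigma$. By Lemma
\ref{codim4}, $\cX$ is therefore irreducible and dominates $Y$. The projective
morphism $\cX\ra\Sigma$ is smooth outside $\cN$, so it is surjective. This gives
the last assertion.

\emph{Smoothness.} The scheme $\cX$ is smooth at $(M,s)$ unless a nonzero
covector in $\cE_M^*$ annihilates both the image of $\Sigma$ and that of $ds$.
By generic smoothness, it suffices to exclude this for general $s$. There is
nothing to do for $a=2$.

Let $a=3$. By Lemma \ref{dependent}, $M=(S|c)$, and some nontrivial combination
$q$ of the $q_i$ vanishes on all first-order variations of $\det S$ along $Y$.
In type B these span $\Sym^2V_3\cdot V$, of dimension $6m-8$. The choice of
$V_3$ and of the combination involves only $3m-9+x-1<6m-8$ parameters.

In type C the space $V_3$ is isotropic. Any variation of $S$ with entries in
$V_3^\perp$ extends to a tangent vector to $Y$. Indeed, it satisfies the nine
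equations not involving $c$. The other nine depend on $\dot c$ through the
invertible map $C\mapsto C-(\tr C)I$, where $C=(\beta(v_i,\dot c_j))$. So $q$
vanishes on $\Sym^2V_3\cdot V_3^\perp$, of dimension $6m-26$. There are only
$3m-15+x-1<6m-26$ parameters.

Let $a=4$, and vary only the block $S$ in Lemma \ref{dependent}(2) or (3). The
variations of $\det S$ span $\Sym^3V$. We obtain
$$q(lg)+f(u_1\otimes u_2g-u_2\otimes u_1g)=0\quad\text{for all }g\in\Sym^3V,$$
for some $(l,u_1\wedge u_2)\neq0$. These are $10$ conditions, depending on at
most $5$ parameters.

Thus $X$ is smooth of dimension $n$, and $-K_X=L|_X$ by adjunction.

\emph{The Picard group.} We use a monodromy argument of Noether--Lefschetz type.
By Lemma \ref{codim4}, outside codimension $2$ in $\Sigma$ the fibers of $\cX$
are local complete intersections of dimension $n$, singular in dimension at most
$n-3$. In particular this holds for all fibers over a general affine line in
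$\Sigma$.

For a flat family of $n$-dimensional local complete intersections over a smooth
curve, with non-smooth locus of dimension $d$, the sheaves of vanishing cycles
are zero in degrees less than $n-d$. (The shifted constant sheaf is perverse,
and vanishing cycles preserve perversity \cite[Ch.~5]{D}.) So the local
monodromies along our line are trivial on $H^0(X,\QQ)$ and $H^2(X,\QQ)$. By
Zariski's theorem they generate the monodromy over $\Sigma$. Since $\cX$ is
irreducible, $X$ is connected. It is therefore Fano, and $\Pic(X)=H^2(X,\ZZ)$ is
torsion free.

Let $k=\CC(\Sigma)$. We have shown that the Galois group acts trivially on
$\Pic(\cX_{\bar k})$. So there is an exact sequence
$$\Pic(\cX_k)\ra\Pic(\cX_{\bar k})\ra\Br(k)\ra\Br(\cX_k).$$
Over a general point of any divisor in $\Sigma$, the fiber is connected and
normal, hence integral. A class in the kernel of the last map thus has no
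residues, and it vanishes because $\Br(\Sigma)=0$. Finally, $L$ generates
$\Pic(\cX_k)$, since away from codimension $4$ the variety $\cX$ is a vector
bundle over an open subset of $Y$. Hence $L$ generates $\Pic(\cX_{\bar k})$, and
so $\Pic(X)=\ZZ L$.
\end{proof}

\section{Description of the birational maps}\label{sec:maps}

We now prove Proposition \ref{rational}, one type at a time. Type A is an
analogue of the argument of Severi and Roth for Grassmannians (see \cite{BCV2}).

\begin{proof}[Proof for type A]
Choose an auxiliary general $f$. The bundle $F$ has rank $2$ and is generated by
such sections, so $f$ vanishes in codimension $2$ on $X$. Hence the pairs
$(M,[r])$ with $M\in X$ and $f(\si_r)=0$ form an irreducible variety $\tilde X$
birational to $X$. Write $A=rM$ and let $B$ be a second row. On the locus where
the entries of $A$ are independent, their span defines a map from $\tilde X$ to
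$\Gr(3,V)$.

Fix a general $A$. The fiber consists of the $[B]\in\PP(V^3/\CC A)=\PP^{3m-2}$
which give a stable matrix and satisfy $3(m-1)+1$ linear equations. These
equations have a solution. If it is unstable, we may assume that the entries of
$B$ are proportional. Such $[B]$ depend on $m+1$ parameters. Each gives two
independent minors, and so imposes $2(m-1)>m+1$ conditions on the $q_i$. Thus
all solutions are stable.

The map is therefore dominant, with linear general fiber. Since
$\dim\Gr(3,V)=n$, it is birational.
\end{proof}

For the other types we pass from the right kernel of a square matrix to its left
kernel. This device underlies Fano's map from the threefold of genus $8$ to a
cubic (see \cite{BCV1}).

\begin{lemma}\label{exchange}
Let $\Psi$ be a map between vector bundles of equal rank on a variety $Z$. Put
$$I=\{(z,[c]):\Psi_zc=0\},\qquad J=\{(z,[p]):p\Psi_z=0\}.$$
If $I$ is irreducible of dimension $d$, then $\dim J=d$. Moreover $J$ has
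exactly one component of dimension $d$, and it is birational to $I$ over $Z$.
\end{lemma}

\begin{proof}
Over the locus where $\Psi$ has corank $k$, both are projectivizations of vector
bundles of rank $k$.
\end{proof}

\begin{proof}[Proof for type B]
Here $x=m-2$ and $n=(a^2-1)(m-2)-a$. Fix general $t_1,\dots,t_a\in V^*$. As
$a\leq m+1$, all $a$-tuples in linear general position are projectively
equivalent.

Let $Z$ parametrize, up to row and column operations, the $a\times a$ matrices
$N$ such that $\det N$ is irreducible, all $q_i(\det N)$ vanish, and every
$N(t_j)$ has rank $a-1$. Such an $N$ is not block triangular. So it is a stable
Kronecker module, and $(N|c)$ is stable for every $c\in V^a$ outside the span
$N\CC^a$ of its columns. The remaining equations for $(N|c)\in X$ are linear in
$c$. They define a map
$$\Psi_N:V^a/N\CC^a\ra\CC^{ax+a}$$
between spaces of dimension $a(m-1)$. After twisting by a power of the line
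$\ker N(t_1)$, these descend to a map of vector bundles on $Z$. Let $I$ and $J$
be as in Lemma \ref{exchange}.

If $I$ is nonempty, it is irreducible and birational to $X$. To see this, let
the $t_j$ vary. The pairs $(M,N)$, with $M\in X$ and $N$ a submatrix with
irreducible determinant, form an open subset of a $\PP^a$-bundle over $X$. The
$t_j$ move in the irreducible hypersurface $\det N=0$. So the total space is
irreducible. It maps birationally to $X\times(V^*)^a$, because the minors of a
general $M$ span a linear system of dimension $a$, and $a$ general points lie on
a unique, general member of it.

A point of $J$ consists of $N$ and a nonzero pair $(p,r)$, up to scale, with
\begin{equation}\label{left}
\sum_{i\leq x,\ j\leq a}p_{ij}\,q_i(\De_j(N|c))+f(\si_r(N|c))=0
\qquad\text{for all }c\in V^a.
\end{equation}
By Lemma \ref{exchange}, it suffices to find a rational subvariety of $J$ of
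dimension at least $n$.

Take $r=(1,0,\dots,0)$. Let $A$ consist of the first $a-1$ rows of $N$, and let
$B$ be the last row. Let $\cA$ be the vector space of those $A$ whose row $j+1$
vanishes at $t_j$, for $1\leq j\leq a-2$. We keep only the $A\in\cA$ with the
following properties:
\begin{itemize}
\item the signed maximal minors $\delta_j$ of $A$ have no common factor, and do
not all vanish at $t_{a-1}$ or at $t_a$;
\item the entries of the first row span a space of dimension $\min(a,m)$;
\item if $a=4$, then $A$ has no thin column.
\end{itemize}
These hold on a dense open subset of $\cA$. Indeed, they hold for a general
$(a-1)\times a$ matrix. Such a matrix drops rank at $a-2\leq2$ points with
independent left kernels, and so can be moved into $\cA$.

Let $T$ be the set of triples $(A,B,p)$ satisfying \eqref{left} and
\begin{equation}\label{rest}
q_i(\det N)=0\quad(1\leq i\leq x),\qquad\det N(t_{a-1})=\det N(t_a)=0,
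\end{equation}
with $B$ outside the span of the rows of $A$.

For $c=(0,\dots,0,v)$, equation \eqref{left} does not involve $B$. It reads
\begin{equation}\label{base}
\sum_{i,j}p_{ij}\,q_i(v\delta_j)+f\Big(\sum_jA_{1j}\otimes v\delta_j\Big)=0
\qquad\text{for all }v\in V.
\end{equation}
These are $m$ affine-linear equations in $p$. For general $A$ their linear parts
are independent, because for each $[v]\in\PP^{m-1}$ the vanishing of all
$q_i(v\delta_j)$ imposes $ax>m-1$ conditions on the $q_i$.

Consider the solutions $(A,p)$ of \eqref{base} up to column operations and
rescaling of the rows of $A$. A general $A$ has only scalar automorphisms. So
the quotient is birationally an affine bundle over the quotient of $\cA$. The
latter is a torus quotient of a Grassmannian. Hence the classes of $(A,p)$ form
a rational variety, of dimension
$$a\big((a-1)m-a+2\big)-a^2-(a-2)+(ax-m)=n.$$

Fix a solution $(A,p)$. When all $q_i(\det N)$ vanish, the left side of
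\eqref{left} vanishes on the columns of $N$. By \eqref{base}, it is then a
functional on $V^{a-1}/A\CC^a$, linear in $B$. So \eqref{left} and \eqref{rest}
amount to at most
$$\big((a-1)m-a\big)+x+2=am-a$$
linear equations on the class of $B$ modulo the rows of $A$. This class lies in
a space of dimension $am-a+1$, so there is a nonzero solution. Taking $B$ up to
scale and modulo the rows of $A$, we obtain a rational variety $\bar T$ of
dimension at least $n$.

\begin{claim}\label{generalN}
At a general point of $\bar T$, the matrix $N$ belongs to $Z$.
\end{claim}

\emph{Proof of Claim \ref{generalN}.} Take any $B$ outside the span of the rows
of $A$. Then $\det N\neq0$, by Hilbert--Burch. We first show that
$c\mapsto\si_1(N|c)$ is injective on $V^a/N\CC^a$. Suppose that $\si_1(N|c)=0$
with $c\notin N\CC^a$. By Lemma \ref{minors}, this forces $a=4$ and gives a
two-dimensional space of thin columns. One of them is a column of $N$, contrary
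to our choice of $A$.

Consequently, for every $(A,B,p)$, the equations \eqref{left} and
$q_i(\det N)=0$ impose exactly $a(m-1)+x$ linear conditions on $s$. As $s$
varies, the sets $T$ thus form a vector bundle over the irreducible variety of
triples with $\det N(t_{a-1})=\det N(t_a)=0$. So a general point of $\bar T$
comes from a general such triple.

It remains to find one triple with $\det N$ irreducible and all $N(t_j)$ of rank
$a-1$. Take a general square matrix and $a$ general points on its determinantal
hypersurface. Move these points to the $t_j$, and make the left kernels at
$t_1,\dots,t_{a-2}$ into rows $2,\dots,a-1$. This proves the Claim.

We obtain a rational map from $\bar T$ to $J$. It is generically injective,
since $r$ and the left kernels of $N(t_1),\dots,N(t_{a-2})$ recover the rows of
$A$ up to scale. Its image is the required subvariety.
\end{proof}

In type C we fiber $X$ by linear sections of Grassmannians of lines. The next
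Lemma is a version of the rationality theorem of \cite{BCV2}, whose method goes
back to \cite{BD}. We need it over a function field and for special sections, so
we give the proof.

\begin{lemma}\label{pfaffian}
Over a field $k$ of characteristic zero, let $H$ have odd dimension $h\geq5$.
Let $D\ra\wedge^2H^*$ be a linear map, with $\dim D=h-1$, and let
$\Omega\subset\PP(H)$ be open. Let $\Phi$ be the variety of lines which meet
$\Omega$ and are isotropic for all $\omega\in D$. Assume that $\Phi$ is
irreducible of dimension $h-3$, and that the kernel of a general $\omega$ meets
$\Omega$. Then $\Phi$ is rational over $k$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{exchange} to the maps $H/u\ra D^*$, for $u\in\Omega$. Then $I$
consists of the lines in $\Phi$ with a marked point $u\in\Omega$, and
$J=\{(u,[\omega]):\omega u=0\}$. So $\dim J=h-2$. It follows that a general
$\omega$ has one-dimensional kernel, and that $I$ is birational to $\PP(D)$,
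with $u=\ker\omega$. It also follows that no nonzero $\omega\in D$ kills a
general $v\in H$. For such $v$, the map $\omega\mapsto\omega v$ is an
isomorphism $D\ra v^\perp$.

Fix a general hyperplane $H_1\subset H$, and let $\xi$ range over $\PP(H^*)$.
We get birational equivalences
\begin{align*}
\Phi\times\PP(H^*)&\sim\{(u\in\ell,\ \xi):\ell\in\Phi,\ \xi(u)=0\}\\
&\sim\{([\omega],\xi):\xi(\ker\omega)=0\}\\
&\sim\PP(D)\times\PP(H_1)\\
&\sim\{(v,\xi)\in\PP(H_1)\times\PP(H^*):\xi(v)=0\},
\end{align*}
where $\xi=\omega v$ in the last two steps. All are compatible with the
projections to $\PP(H^*)$. The fibers over a general $k$-point give
$\Phi\sim\PP^{h-3}$.
\end{proof}

\begin{rmk}\label{even}
Take $k=\CC$, $\Omega=\PP(H)$ and $D$ general. With the theorems of Bertini and
Lefschetz, this recovers the examples of \cite{BCV2} in even dimension
$n=h-3\geq4$.
\end{rmk}

\begin{proof}[Proof for type C]
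For columns $c,c'\in V^3$, let $\beta(c,c')\in\CC^3$ denote the values of
$\beta$ on the minors of $(c|c')$. Fix general $t_1,t_2\in V^*$. Let $\cB$
parametrize the pairs of columns $(c_1,c_2)$ with six independent entries and
$$c_1(t_1)=0,\qquad c_2(t_2)=0,\qquad\beta(c_1,c_2)=0,$$
up to row operations and rescaling of each column. The column $c_1$ gives a
point of $\Gr(3,\ker t_1)$, and $c_2\in(\ker t_2)^3$ satisfies three independent
linear equations. So $\cB$ is open in a projective bundle over a Grassmannian,
of dimension $6m-19$.

Let $X'$ parametrize the $M\in X$ together with two columns $c_1,c_2$ of this
kind. Then $X'$ is irreducible and birational to $X$. Indeed, as $t_1,t_2$ vary,
the total space is a vector bundle over an open subset of a
$(\PP^3\times\PP^3)$-bundle over $X$. For general $(M,t_1,t_2)$ the only
candidates are $c_j=M\De(t_j)$. By Lemma \ref{ambient}, the image of
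$\De:\PP(V^*)\dashrightarrow\PP^3$ contains a cubic surface, so $\De(t_1)$ and
$\De(t_2)$ span a general line. Two general columns of a general $M\in Y$ have
independent entries, because $\cY$ is irreducible and contains a matrix
$(c_1|c_2|0|0)$ with six orthonormal entries. So the candidates do give a point
of $X'$.

Over a general point of $\cB$, define $H\subset V^3/\langle c_1,c_2\rangle$ by
$$\beta(c_1,c)=\beta(c_2,c)=0,\qquad q_i(\det(c_1|c_2|c))=0\quad(1\leq i\leq x).$$
The first six equations are independent. The others define general hyperplanes,
since $c\mapsto\det(c_1|c_2|c)$ is injective on the quotient by Hilbert--Burch.
Thus
$$h=\dim H=3m-8-x=2x+3y+4,$$
which is odd because $y$ is odd. The remaining equations for
$(c_1|c_2|c_3|c_4)\in X$ are the vanishing of
$$\beta(c_3,c_4),\qquad q_i(\det(c_j|c_3|c_4))\ \ (j=1,2),\qquad f_k(\si_i).$$
These are $3+2x+3y=h-1$ skew forms in $c_3,c_4\in H$. They define
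$D\ra\wedge^2H^*$.

Let $\Omega\subset\PP(H)$ be the complement of the classes of thin columns. If
$c\in\Omega$, then $(c_1|c_2|c)$ has no zero block of size $2\times1$ or
$1\times2$. So adding any independent fourth column gives a stable matrix. Hence
the variety $\Phi$ of Lemma \ref{pfaffian} is open in the fiber of $X'\ra\cB$.

\begin{claim}\label{kernel}
The kernel of a general $\omega\in D$ is contained in $\Omega$.
\end{claim}

\emph{Proof of Claim \ref{kernel}.} This is an open condition, so it is enough
to check it for $\omega=f_1(\si_1)$. For fixed $e\neq0$, the equations
$\beta(c_j,ve)=0$ put four independent conditions on $v$. So
$\dim(\PP(H)\setminus\Omega)\leq m-3$.

Let $c=ve$ be a nonzero thin column in $H$. Suppose that $c'\in H$ is
independent of $c$, and that $\si_1(c_1|c_2|c|c')=0$. By Lemma \ref{minors},
$c$ and $c'$ are congruent modulo $c_1,c_2$ to thin columns with a common
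constant vector $e'$. A nonzero combination of $c_1,c_2$ has three independent
entries, so it is not a difference of two thin columns. Hence $e'$ is
proportional to $e$.

The map $c'\mapsto\si_1(c_1|c_2|c|c')$ on $H$ therefore has kernel of dimension
at most $m-4$. So $\omega c=0$ imposes at least $h-(m-4)=m+y>m-3$ conditions on
$f_1$. This proves the Claim.

As $h$ is odd, the kernel is nonzero. For $u$ in it, the map $H/u\ra D^*$ is not
bijective, so $\Phi\neq\emptyset$. Thus $X'$ dominates $\cB$, and its generic
fiber is irreducible of dimension $n-(6m-19)=h-3$. By Lemma \ref{pfaffian} this
fiber is rational over $\CC(\cB)$. Since $\cB$ is rational, so is $X$.
\end{proof}

\begin{rmk}
The missing dimensions $17$ and $35$ are the expected ones for $a=2$, $y=2$,
$x=m-3$, with $m=8$ and $m=14$. The proof for type B does not extend to these
varieties. With two sections of $F$, the analogue of \eqref{left} singles out
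two rows of a $2\times2$ matrix, and leaves no row in which it is linear.
\end{rmk}

\end{document}
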